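\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern, microtype}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Nil}{\mathrm{Nil}}
\newcommand*{\Oo}{\mathcal{O}}
\newcommand*{\Qq}{\mathcal{Q}}
\newcommand*{\Greg}{G_{\mathrm{reg}}}
\DeclareMathOperator{\Area}{Area}
\renewcommand*{\epsilon}{\varepsilon}
\renewcommand*{\leq}{\leqslant}
\renewcommand*{\geq}{\geqslant}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\newenvironment{introtheorem}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\ \itshape}{\par\medskip}

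\title{Non-uniqueness of Saddle towers in Heisenberg space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We show that two orthogonal vertical planes in Heisenberg space have periodic minimal desingularizations other than the Scherk tower. For every large period there is a properly embedded one of genus one, and there are others of arbitrarily large genus. Thus the Euclidean uniqueness theorem of Meeks and Wolf fails in Heisenberg space. The new surfaces come from an instability of the Scherk tower under helical displacements of its axis, which we detect on an explicit sub-Riemannian limit.
\end{abstract}

\noindent \textit{Mathematics Subject Classification:} \emph{53A10, 53C42, 53C17}.

\section{Introduction}

Saddle towers are the basic models for desingularizing an intersection of minimal surfaces. In Euclidean space they are due to Scherk~\cite{Sc} and Karcher~\cite{Kar}, and they are very rigid. P{\'e}rez and Traizet~\cite{PeTr} classified those of genus zero. Meeks and Wolf~\cite{MeWo} proved that a connected, properly embedded, periodic minimal surface asymptotic to two intersecting planes is a Scherk surface, with no assumption on the genus; see the recent preprint of Bi~\cite{Bi} for the question without periodicity. In Heisenberg space $\Nil_3$, singly periodic Scherk surfaces were obtained by Menezes~\cite{Men}, and Cartier~\cite{Ca} constructed the most symmetric Saddle towers $\mathcal{S}(a,n)$, which have $2n$ ends, vertical period $2a$ and genus zero in the quotient.

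This paper asks whether these surfaces are as rigid as their Euclidean counterparts. The answer is negative, already for two orthogonal planes. By a \emph{tower} we mean a connected, properly embedded minimal surface which is invariant by a vertical translation and has four ends, asymptotic to the four half-planes of $\{x_1x_2=0\}$. Its \emph{period} and its \emph{genus} always refer to the \emph{smallest} translation preserving it (see Definition~\ref{def:tower}). The Scherk tower $\mathcal{S}(a,2)$ has genus zero, and in $\R^3$ there is no tower of any other genus.

\begin{introtheorem}{thm:genusone}
For every sufficiently large $P$, Heisenberg space contains a tower of genus one and period $P$.
\end{introtheorem}

So a single pair of planes and a single period give two different desingularizations. Moreover the genus is unbounded:

\begin{introtheorem}{thm:highgenus}
For every odd prime $p$ there is $a_p>0$ such that a one-parameter family of towers of genus $p-1$ or $2p-1$ bifurcates from the Scherk tower $\mathcal{S}(a_p,2)$.
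\end{introtheorem}

Our argument does not decide which of the two genera occurs, and we do not treat other angles or more than two planes.

\medskip

Both theorems have the same source. Displace the axis of a Scherk tower along a helix. The horizontal distribution twists, so the two senses of rotation are not equivalent, and when the period is large one of them decreases the area. To prove this we show in Section~\ref{sec:instability} that, after an anisotropic rescaling, the fundamental piece converges to the ruled quadric $x_1x_2=x_3(1-x_3)$, on which the second variation can be computed. Section~\ref{sec:scherk} gives the facts on the Scherk towers that we need: analytic dependence on the period, an area-minimizing property, and a nondegeneracy statement which later controls the genus. In Section~\ref{sec:towers} we obtain Theorem~\ref{thm:genusone} by solving Plateau problems in the complement of the unstable tower and reflecting, and Theorem~\ref{thm:highgenus} from a jump of the Morse index.

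Several of the tools are borrowed. The scheme of solving a Plateau problem and reflecting in horizontal geodesics is that of~\cite{Ca,Men}. Minimizing area in the complement of a minimal surface is a device of Meeks and Yau~\cite{MeYa2} and Hoffman and Meeks~\cite{HoMe}. Graphs along horizontal Killing fields of $\Nil_3$ appear in the work of Del~Prete, Manzano and Nelli~\cite{DMN}. Riemannian approximation of the sub-Riemannian area goes back to Pauls~\cite{Pa} and Cheng, Hwang and Yang~\cite{CHY}, and second variation formulas in the presence of singular curves to Hurtado, Ritor{\'e} and Rosales~\cite{HRR}. Koiso, Piccione and Shoda~\cite{KPS} applied bifurcation theory to triply periodic minimal surfaces in $\R^3$. For the index of the Euclidean towers, see Montiel and Ros~\cite{MoRo} and Wiygul~\cite{Wi}.

\section{Preliminaries}

\subsection{A model for Heisenberg space}

It is convenient to fix the period and let the metric vary. For $\tau\geq0$, let $\Nil_3(\tau)$ be $\R^3$ with the metric
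\[
dx_1^2+dx_2^2+\omega^2, \qquad \omega=dx_3+\tau(x_2\,dx_1-x_1\,dx_2).
\]
The value $\tau=0$ is Euclidean space, and $\Nil_3=\Nil_3(1/2)$. For $\tau>0$ the map $x\mapsto2\tau x$ is a homothety from $\Nil_3(\tau)$ to $\Nil_3$, so a period $P$ in $\Nil_3(\tau)$ is a period $2\tau P$ in $\Nil_3$. We write $\rho=(x_1^2+x_2^2)^{1/2}$, and we use the orthonormal frame
\[
E_1=\partial_1-\tau x_2\partial_3,\qquad E_2=\partial_2+\tau x_1\partial_3,\qquad E_3=\partial_3
\]
and the Killing fields
\[
K_1=E_1+2\tau x_2E_3,\qquad K_2=E_2-2\tau x_1E_3.
\]

The level sets of $x_1$, $x_2$ and $y_\pm=x_3\pm\tau x_1x_2$ are minimal. By the maximum principle, none of these four functions has an interior local extremum on a connected minimal surface unless it is constant there. In particular there is no closed minimal surface in $\Nil_3(\tau)$ or in its quotient by a vertical translation.

The \emph{wings} are the four vertical half-planes of $\{x_1x_2=0\}$. They are flat. The normal graph of a function $u(x,\zeta)$ over $\{x_2=0\}$ is $(x,\zeta)\mapsto(x,u,\zeta+\tau xu)$, and its area element is
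\begin{equation}\label{eq:wing}
\sqrt{1+u_\zeta^2+(u_x-2\tau uu_\zeta)^2}\;dx\,d\zeta.
\end{equation}

\begin{definition}\label{def:tower}
A \emph{tower} is a connected, properly embedded minimal surface, invariant by a vertical translation, which outside some cylinder $\{\rho\leq R\}$ consists of four normal graphs over the wings, of functions decaying exponentially with all their derivatives. Its \emph{period} is the length of the smallest vertical translation preserving it, and its \emph{genus} is the genus of the quotient by this translation.
\end{definition}

\begin{remark}\label{rmk:decay}
Suppose that a periodic minimal graph $u$ over the end of a wing tends to $0$ in $C^2$ and vanishes on some horizontal ray. Then it decays exponentially. Indeed, by~\eqref{eq:wing}, $u$ solves a linear elliptic equation without zero order term whose coefficients tend to those of the Laplacian. For small $\delta$, the function $e^{-\delta x}\cos(2\delta(\zeta-\zeta_0))$ is then a barrier between two consecutive translates of the ray.
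\end{remark}

\subsection{Schwarz symmetrization}

For $j\in\Z$ consider the horizontal geodesics $L_1^j=\{(t,0,j)\}$ and $L_2^j=\{(0,t,j)\}$, and their halves $R_i^j$ where $t\geq0$. The half-turns about these lines,
\[
r_1^j(x)=(x_1,-x_2,2j-x_3),\qquad r_2^j(x)=(-x_1,x_2,2j-x_3),
\]
are isometries for every $\tau$. A minimal surface bounded by a segment of one of the lines extends smoothly by the corresponding half-turn. The group $G$ generated by all the $r_i^j$ contains
\[
\iota(x)=(-x_1,-x_2,x_3)\qquad\text{and}\qquad T(x)=(x_1,x_2,x_3+2).
\]

We call $L_i^j$ \emph{singular} if $i+j$ is odd and \emph{regular} if $i+j$ is even; the names are explained in Section~\ref{subsec:model}. Thus $L_1^0,L_2^1$ are singular and $L_2^0,L_1^1$ are regular. The group $G$ preserves both families. We need the subgroups
\[
\Greg=\langle r_2^0,r_1^1\rangle\qquad\text{and}\qquad\Gamma_p=\langle r_1^0,r_2^p\rangle\quad(p\geq1\text{ odd}).
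\]
The first contains $\iota T$, $T^2$ and the half-turns about all regular lines. The second contains $\iota T^p$ and $T^{2p}$.

\subsection{Some notations}

On a minimal surface with unit normal $N$, we denote by $Q$ the second variation form of the area, and by $\alpha_i=\langle K_i,N\rangle$ the Jacobi fields given by $K_1,K_2$.

Let $S$ be a $G$-invariant tower containing all the lines. The half-turns reverse $N$, while $\iota$ preserves it. For $\Gamma=G$, $\Greg$ or $\Gamma_p$, we let $H^m_\Gamma$ be the space of functions $u$ on $S$ such that $u\circ r=-u$ for every half-turn $r_i^j$ in $\Gamma$, and which are of Sobolev class $H^m$ on the quotient of $S$ by a vertical translation in $\Gamma$. These functions describe the $\Gamma$-invariant deformations of $S$. Each space splits into an \emph{even} part, where $u\circ\iota=u$, and an \emph{odd} part, where $u\circ\iota=-u$.

\subsection{Classical results}

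We use the following four results.

\begin{itemize}
\item[(W)] \emph{White \cite[Theorem~1.1]{Wh}.} Let $M_i$ be properly embedded minimal surfaces for smoothly converging metrics on a $3$-manifold, with locally bounded area and genus. A subsequence converges to a smooth properly embedded minimal surface, with a finite multiplicity on each component. The convergence is smooth on the components of multiplicity one.

\item[(MY)] \emph{Meeks and Yau \cite{MeYa1,MeYa2}.} Let $U$ be a compact $3$-manifold with piecewise smooth mean-convex boundary and interior angles less than $\pi$. Suppose that two disjoint piecewise smooth Jordan curves of $\partial U$ bound an annulus in $U$ and are not null-homotopic in $U$. Then they bound an annulus of least area in $U$. It is embedded, smooth up to the smooth arcs of its boundary, and either contained in $\partial U$ or disjoint from $\partial U$ away from the two curves.

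\item[(MR)] \emph{Montiel and Ros \cite[Corollary~15]{MoRo}.} If $N$ is a nonconstant holomorphic map from a compact Riemann surface to $\mathbb{S}^2$ whose branch values lie on a great circle, then the kernel of $\Delta+|\nabla N|^2$ consists of the linear functions of $N$.

\item[(B)] \emph{Bifurcation for potential operators \cite{Ki,SmWa}.} Consider a smooth one-parameter family of functionals having $0$ as a critical point, with self-adjoint Fredholm Hessians of finite Morse index. Suppose that $\tau_*$ is an isolated parameter where the Hessian is degenerate and that the Morse index changes across $\tau_*$. Then nonzero critical points accumulate at $(\tau_*,0)$.
\end{itemize}

\section{The Scherk tower}\label{sec:scherk}

The existence of the Scherk tower is known~\cite{Ca,Men}. We need finer information, which we obtain by deforming it from Euclidean space.

\subsection{Compactness}

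The following lemma is used twice, here and in the proof of Theorem~\ref{thm:genusone}.

\begin{lemma}\label{lem:compact}
Let $\tau_i\to\tau$ and $R_i\to\infty$. Let $M_i$ be a $\Greg$-invariant minimal surface of $\Nil_3(\tau_i)$, properly embedded in $\{\rho<R_i\}$ and containing the part of the regular lines inside this cylinder. Assume that $M_i/T^2$ has genus at most one and area at most $16R_i+C$. Then a subsequence converges smoothly, with multiplicity one, to a $\Greg$-invariant tower $M$ containing the regular lines, and $M/T^2$ has genus at most one.
\end{lemma}

\begin{proof}
We work in the quotient by $T^2$, where each wing contains two regular rays. Consider any embedded $\Greg$-invariant surface containing the regular lines. Let $c\geq6$ be a regular value of $\rho$ on it, and let $\ell(c)$ be the length of the level $\{\rho=c\}$.

The closed curve of this level through a point of a regular ray is reversed by the half-turn about that ray, so it passes through a second fixed point of the half-turn. If that point is on the same wing, the curve has length at least $4$. On the other hand, a closed curve in the level which meets two wings has length at least $2\sqrt2\,c>33/2$. Hence $\ell(c)\geq16$. Moreover, when $\ell(c)<33/2$ the level contains one curve for each wing, of length in $[4,9/2]$. Since $|\nabla\rho|\leq1$, the coarea formula shows that
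\begin{equation}\label{eq:excess}
R\longmapsto\Area\{\rho<R\}-16R\quad\text{is nondecreasing for }R\geq6.
\end{equation}

It follows that $\Area(M_i\cap\{\rho<R\})\leq16R+C$ for $6\leq R\leq R_i$, and (W) gives a limit $M$. It satisfies the same upper bound counted with multiplicity, and it satisfies~\eqref{eq:excess} counted without multiplicity. So a component of higher multiplicity would have finite area. This is impossible, because every component is noncompact and hence has infinite area by the monotonicity formula. Thus the convergence is smooth with multiplicity one, and $M$ has genus at most one.

We now study the ends. The function~\eqref{eq:excess} is bounded on $M$. So, for fixed $b$, the part of $M$ in $\{R<\rho<R+b\}$ has area $16b+o(1)$ as $R\to\infty$, and the set where $\ell\geq33/2$ has finite measure. Consequently this part has area $4b+o(1)$ within horizontal distance $3$ of each wing, and area $o(1)$ elsewhere. By monotonicity, $M$ lies within horizontal distance $4$ of the wings outside a compact set.

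Move along the wing $\{x_2=0<x_1\}$ by the flow of $K_1$, which preserves its plane and the lines $L_1^j$ and commutes with $r_1^1$. By (W) the translates of $M$ subconverge. The limit is $r_1^1$-invariant, contains $L_1^1$ and $L_1^3$, and has area at most $4b$, with multiplicity, over any interval of the variable $x_1$ of length $b$. As above, almost every slice $\{x_1=c\}$ contains a closed curve meeting both lines. Such a curve has length at least $4$, with equality only for the vertical circle. So the limit is the plane $\{x_2=0\}$ with multiplicity one, and the convergence is smooth. The other wings are treated in the same way, and Remark~\ref{rmk:decay} gives exponential decay.

Finally, the regular lines join opposite ends. If $M$ were disconnected, one component would have only the two ends along $\{x_2=0\}$ and the other only those along $\{x_1=0\}$. By the maximum principle they would be these two planes, which intersect. So $M$ is connected in the quotient. Its lift to $\R^3$ is connected too, since each end lifts to a connected set.
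\end{proof}

\subsection{Deformations}\label{subsec:deform}

Let $S$ be a $G$-invariant tower in $\Nil_3(\tau_0)$ containing all the lines, and let $\Gamma=G$ or $\Gamma_p$. Cut off the four graph functions far away. This gives a $G$-invariant surface $\hat S$, equal to the wings for large $\rho$, over which $S$ is a small normal graph. We identify functions on $S$ and on $\hat S$.

For $\tau$ near $\tau_0$ and small $u\in H^4_\Gamma$, let $\mathcal{A}(\tau,u)$ be the integral over one period of the area element of the normal graph of $u$ in $\Nil_3(\tau)$, minus that of $\hat S$. By~\eqref{eq:wing}, the integrand is independent of the point and quadratic in $u$ to leading order on the ends. Hence $\mathcal{A}$ is real-analytic in $(\tau,u)$, and so is its $L^2$-gradient, as a map into $H^2_\Gamma$. By elliptic regularity and Remark~\ref{rmk:decay}, the critical points of $\mathcal{A}(\tau,\cdot)$ are $\Gamma$-invariant towers.

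At a critical point the Hessian is $Q$, up to multiplying $u$ by a positive function, and the associated operator is asymptotic to the flat Laplacian on the ends. Functions in $H^m_\Gamma$ are odd across a line in each wing, so they have mean zero on the vertical circles of the ends. The essential spectrum is therefore bounded away from zero. Thus the Hessian is Fredholm of index zero and has finite Morse index. We say that $S$ is \emph{$\Gamma$-nondegenerate} if $H^4_\Gamma$ contains no nonzero Jacobi field. In that case the implicit function theorem gives a unique critical point near $S$ for each $\tau$ near $\tau_0$, depending analytically on $\tau$.

\subsection{The fundamental piece}

The role of a barrier is played by the region
\[
\Oo_\tau=\{x_1\geq0,\ x_2\geq0,\ \tau x_1x_2\leq x_3\leq1-\tau x_1x_2\}.
\]
It is bounded by two \emph{walls}, contained in $\{x_1x_2=0\}$, and by two \emph{outer faces}, contained in $\{y_-=0\}$ and $\{y_+=1\}$. We say that a tower is \emph{symmetric} if it is the union of the images under $G$ of a surface $\Delta\subset\Oo_\tau$ bounded by the four rays $R_1^0,R_2^0,R_1^1,R_2^1$. By the maximum principle, the interior of $\Delta$ lies in the interior of $\Oo_\tau$. We orient $\Delta$ by the normal pointing away from the walls. For a subset $X$ of $\Oo_\tau$ we write $X^R=X\cap\{x_1,x_2\leq R\}$.

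\begin{lemma}\label{lem:piece}
For $\tau>0$ there is at most one symmetric tower, and its piece $\Delta$ has the following properties.
\begin{enumerate}
\item It is a disk, and $\alpha_1,\alpha_2>0$ in its interior.
\item $\Area(\Delta^R)\leq2R+O(1/R)$. Moreover, $\Area(\Delta^R)\leq\Area(X^R)+O(1/R)$ for any properly embedded surface $X$ with the same boundary whose interior lies in the interior of $\Oo_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $a_1,a_2>0$ and let $\phi_t$ be the flow of $K=a_1K_1+a_2K_2$. With $t_i=ta_i$,
\[
\phi_t(x)=\big(x_1+t_1,\ x_2+t_2,\ x_3+\tau(t_1x_2-t_2x_1)\big).
\]
Let $\Delta,\Delta'$ be two pieces, possibly equal, and let $t>0$. The set $\phi_t(\Oo_\tau)\cap\Oo_\tau$ is compact, disjoint from the walls, and empty for large $t$. Moreover $y_-\leq-\tau t_1t_2$ on $\phi_t(R_i^0)$ and $y_+\geq1+\tau t_1t_2$ on $\phi_t(R_i^1)$, so these rays avoid $\Oo_\tau$. Hence $\phi_t(\Delta')\cap\Delta$ is compact and interior to both surfaces.

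If this intersection were nonempty for some $t>0$, then for the largest such $t$ the contact would be one-sided. By the maximum principle the intersection would be a closed minimal surface, which is impossible. So $\phi_t(\Delta')\cap\Delta=\emptyset$ for $t>0$, and by symmetry for all $t\neq0$.

Since $Ky_+\geq0\geq Ky_-$ on $\Oo_\tau$, an orbit through an interior point of $\Oo_\tau$ enters through the walls and leaves through the outer faces. It meets $\Delta$, because $\Delta$ and the walls together form a cycle modulo $2$. Hence $\Delta=\Delta'$, and each such orbit meets $\Delta$ exactly once. So $\Delta$ is homeomorphic to the union of the walls, and $a_1\alpha_1+a_2\alpha_2\geq0$. As $a_1,a_2$ are arbitrary, $\alpha_1,\alpha_2\geq0$. Each of these Jacobi fields tends to $1$ on one end, so both are positive in the interior.

The surfaces $\phi_t(\Delta)$ therefore foliate the interior of $\Oo_\tau$, and their unit normal field is divergence free. The sections of $\Oo_\tau$ by $\{x_i=R\}$ have area $O(1/R)$. Point~2 follows from the divergence theorem, applied between $\Delta$ and the walls, or between $\Delta$ and $X$.
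\end{proof}

By uniqueness, $\Delta$ is invariant by the isometry
\begin{equation}\label{eq:swap}
x\longmapsto(x_2,x_1,1-x_3),
\end{equation}
which exchanges $\alpha_1$ and $\alpha_2$. Counting cells shows that the quotient of a symmetric tower by $T^k$ has genus $k-1$.

\begin{proposition}\label{prop:family}
There is an analytic family of symmetric towers $S_\tau\subset\Nil_3(\tau)$, $\tau\geq0$, starting at Scherk's surface
\[
S_0=\{\sinh(\pi x_1)\sinh(\pi x_2)=\sin(\pi x_3)\}.
\]
\end{proposition}

\begin{proof}
A symmetric tower on whose piece $\alpha_1$ is positive is $G$-nondegenerate. Indeed, a function in $H^4_G$ vanishes on $\partial\Delta$. For $u$ compactly supported in the interior of $\Delta$ we have
\[
Q(u)=\int_\Delta\alpha_1^2\,|\nabla(u/\alpha_1)|^2.
\]
By density and Fatou's lemma, a Jacobi field in $H^4_G$ is a multiple of $\alpha_1$ on $\Delta$. It is zero, because $\alpha_1\notin L^2(\Delta)$.

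This applies to $S_0$ and, by Lemma~\ref{lem:piece}, to every symmetric tower. So each one extends to an analytic family for nearby $\tau$. The pieces of the new towers are bounded by the four rays and are exponentially asymptotic to the walls. The maximum principle for $x_1,x_2,y_\pm$ places them in $\Oo_\tau$, so the new towers are symmetric.

If $\tau_i\to\tau>0$, then Lemma~\ref{lem:piece} shows that Lemma~\ref{lem:compact} applies to $S_{\tau_i}\cap\{\rho<R_i\}$ for large enough $R_i$, since there are eight pieces modulo $T^2$. The limit is a symmetric tower. Hence symmetric towers exist for all $\tau$, and by uniqueness they form a single analytic family.
\end{proof}

We denote the piece of $S_\tau$ by $\Delta_\tau$. The sliding argument of Lemma~\ref{lem:piece} does not use the asymptotics of $\Delta'$, and the Plateau solutions of~\cite{Ca} lie in $\Oo_\tau$ by the maximum principle. So $S_\tau$ is homothetic to $\mathcal{S}(2\tau,2)$.

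\subsection{Deformations fixing the singular lines}

The regular and the singular lines play very different roles. We will see in Section~\ref{sec:instability} that fixing the regular lines does not prevent instability. Fixing the singular lines does.

\begin{proposition}\label{prop:singular}
For every $\tau>0$ the tower $S_\tau$ is $\Gamma_1$-nondegenerate.
\end{proposition}

\begin{proof}
The field $\alpha_1$ is odd across the lines $L_1^j$ and even across the lines $L_2^j$, and the opposite holds for $\alpha_2$. By the strong maximum principle, $\alpha_2>0$ on $R_1^0\cup R_1^1$ and $\alpha_1>0$ on $R_2^0\cup R_2^1$, except at the two vertices of $\Delta=\Delta_\tau$. Away from the vertices write
\[
\alpha_2+i\alpha_1=\varrho\,e^{i\psi},\qquad\varrho>0,\quad0\leq\psi\leq\pi/2.
\]
Then $\psi=0$ exactly on the side $R_1^0\cup R_1^1$, and $\psi=\pi/2$ exactly on the side $R_2^0\cup R_2^1$. The normal derivative of $\varrho$ vanishes on $\partial\Delta$. Since $\varrho e^{i\psi}$ is a Jacobi field, any $u=\varrho f$ with compact support away from the vertices satisfies
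\begin{equation}\label{eq:ground}
Q(u)=\int_\Delta\varrho^2\big(|\nabla f|^2-|\nabla\psi|^2f^2\big).
\end{equation}

The form $*(\alpha_2\,d\alpha_1-\alpha_1\,d\alpha_2)=\varrho^2*d\psi$ is closed on the disk $\Delta$. Let $s$ be a primitive vanishing at the origin. It has a limit at each end, by exponential decay. By Hopf's lemma it is strictly monotone along each of the two sides, run from the origin through infinity to $(0,0,1)$. Changing its sign if necessary, we assume that it increases along both.

We compute its variation on the rays. On $R_1^j$ write $N=\cos\gamma\,E_2+\sin\gamma\,E_3$, where $\gamma(x_1)\to0$ at infinity, and set $n=-\sin\gamma\,E_2+\cos\gamma\,E_3$. Then $\nabla_{E_1}N=(\gamma'+\tau)n$ and $\langle\nabla_nK_1,N\rangle=-\tau$. Hence
\[
\partial_n\alpha_1=\gamma',\qquad\alpha_2=\cos\gamma-2\tau x_1\sin\gamma,\qquad|ds|=\alpha_2|\gamma'|\,dx_1.
\]
The inner conormal is $n$ on $R_1^0$ and $-n$ on $R_1^1$, so Hopf's lemma gives $\gamma'>0$ on $R_1^0$ and $\gamma'<0$ on $R_1^1$. The normal is vertical at the vertices, and $\alpha_2>0$ excludes $\gamma=\pm\pi$. Thus $\gamma$ runs from $-\pi/2$ to $0$ on $R_1^0$, and from $\pi/2$ to $0$ on $R_1^1$. The variations of $s$ on these two rays are therefore
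\[
c_+=1+2\tau\int_{R_1^0}x_1|\gamma'\sin\gamma|\,dx_1>1\qquad\text{and}\qquad c_-=1-2\tau\int_{R_1^1}x_1|\gamma'\sin\gamma|\,dx_1<1.
\]
By the symmetry~\eqref{eq:swap}, the variation on $R_2^0$ is also $c_-$. So the side $\psi=0$ is singular where $s<c_+$, and the side $\psi=\pi/2$ is singular where $s>c_-$.

Almost every level of $s$ is a compact regular curve along which $\psi$ is strictly monotone. Its components are thus arcs joining the two sides. As $c_-<c_+$, each arc has at least one endpoint on a singular ray, and both endpoints are on singular rays when $c_-<s<c_+$. Suppose now that $u$ vanishes on the singular rays. On each arc, $\int f_\psi^2\,d\psi\geq\int f^2\,d\psi$, and the constant improves to $4$ when $c_-<s<c_+$. By~\eqref{eq:ground} and the coarea formula,
\[
Q(u)\geq\int ds\int_0^{\pi/2}(f_\psi^2-f^2)\,d\psi\geq3\int_{\{c_-<s<c_+\}}|\nabla\psi|^2u^2.
\]
Points have zero capacity, so this inequality extends to all $u\in H^1(\Delta)$ vanishing on the singular rays.

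A Jacobi field in $H^4_{\Gamma_1}$ vanishes on all singular lines, and its total energy over one period is zero. Applying the inequality on each piece, we see that it vanishes on an open set, hence everywhere.
\end{proof}

\section{Instability of the Scherk tower}\label{sec:instability}

\subsection{Model surface}\label{subsec:model}

Set $\epsilon=\tau^{-1/2}$ and apply the map $x\mapsto(\sqrt\tau x_1,\sqrt\tau x_2,x_3)$, which commutes with $G$. Throughout this section and the appendix, $\omega$, $E_i$, $y_\pm$ and $\Oo$ denote the objects for $\tau=1$. Up to a constant factor, the metric of $\Nil_3(\tau)$ becomes the one for which $(E_1,E_2,\epsilon E_3)$ is orthonormal, and $\Delta_\tau$ becomes a surface $D_\epsilon\subset\Oo$.

Let $\mu_\epsilon$ be $\epsilon$ times the area measure of this metric, and identify the unit normal $N$ with its components $(N_1,N_2,N_3)$ in the orthonormal frame. Then $N_1\mu_\epsilon$, $N_2\mu_\epsilon$, $N_3\mu_\epsilon$ are the fluxes of $E_1$, $E_2$, $\epsilon E_3$ with respect to Lebesgue measure. This also defines $\mu_0$, the sub-Riemannian area.

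The \emph{model surface} is the quadric $\Qq=\Oo\cap\{x_1x_2=x_3(1-x_3)\}$. It is bounded by the four rays, and its interior is parametrized by
\[
(\lambda,v)\in(0,1)\times\R\longmapsto\big((1-\lambda)e^v,\ \lambda e^{-v},\ \lambda\big).
\]
On it $\omega=2\lambda(1-\lambda)\,dv$. So the rulings $v=\mathrm{const}$ are horizontal segments from $R_1^0$ to $R_2^1$, and the tangent plane is horizontal exactly along these two singular rays. With $\Lambda=\sqrt{2\cosh2v}$ the length of a ruling, we have on $\Qq$
\begin{equation}\label{eq:muq}
d\mu_\epsilon=\sqrt{4\lambda^2(1-\lambda)^2\Lambda^2+\epsilon^2(1-2\lambda)^2}\;d\lambda\,dv.
\end{equation}

Let $V$ and $V'$ be the unit horizontal fields in the directions
\[
(1-y_+)E_1+x_1^2E_2\qquad\text{and}\qquad x_2^2E_1+y_-E_2.
\]
They are smooth in the slab $\{0<x_3<1\}$. They are divergence free, because $E_1y_+=E_2y_-=0$, $E_2y_+=2x_1$ and $E_1y_-=-2x_2$. Moreover,
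\[
(1-y_+)y_--x_1^2x_2^2=x_3(1-x_3)-x_1x_2.
\]
So, in the part of $\Oo$ inside the slab, $V=V'$ exactly on $\Qq$. There both equal the horizontal unit normal $(e^{-v}E_1+e^vE_2)/\Lambda$.

\begin{proposition}\label{prop:limit}
For every continuous function $F$ with compact support in $\Oo\times\mathbb{S}^2$,
\[
\lim_{\epsilon\to0}\int_{D_\epsilon}F(x,N)\,d\mu_\epsilon=\int_\Qq F(x,V)\,d\mu_0.
\]
\end{proposition}

\begin{proof}
For $a>0$ and $0\leq b\leq\epsilon$ we have $\sqrt{a^2+b^2}-a\leq\min(b,b^2/a)\leq\epsilon^{3/2}a^{-1/2}$. The function $(\lambda(1-\lambda)\Lambda)^{-1/2}$ is integrable. So~\eqref{eq:muq} and Lemma~\ref{lem:piece} give
\begin{equation}\label{eq:upper}
\mu_\epsilon(D_\epsilon^R)\leq\mu_0(\Qq^R)+C\epsilon^{3/2}+O(1/R).
\end{equation}
The error $O(1/R)$ is the measure of the sections of $\Oo$ by $\{x_i=R\}$, and does not depend on $\epsilon$. By the divergence theorem, the fluxes of $V$ and of $V'$ through $D_\epsilon^R$ are $\mu_0(\Qq^R)+O(1/R)$. Subtracting and letting $R\to\infty$, we get
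\begin{equation}\label{eq:tilt}
\int_{D_\epsilon}\big(|N-V|^2+|N-V'|^2\big)\,d\mu_\epsilon\leq C\epsilon^{3/2}.
\end{equation}
In particular, the mass of $D_\epsilon$ tends to zero on every compact subset of the slab disjoint from $\Qq$.

The surface $D_\epsilon$ divides the slab into two parts. Let $\chi_\epsilon$ be the indicator function of the part containing the axis, so that $E_i\chi_\epsilon=-N_i\mu_\epsilon$ for $i=1,2$. Any weak limit $\chi$ satisfies $E_1\chi=E_2\chi=0$ away from $\Qq$. Since $[E_1,E_2]=2E_3$, it is locally constant there. It equals $1$ where $x_1<0$, and $0$ in the first quadrant outside $\Oo$. So $\chi$ is the indicator function of the side of $\Qq$ containing the axis.

Hence, in the slab, the measures $\langle V,N\rangle\mu_\epsilon$ on $D_\epsilon$ converge weakly to the measure $\mu_0$ on $\Qq$. By~\eqref{eq:tilt}, so do the measures $\mu_\epsilon$. Letting $\epsilon\to0$ and then $R\to\infty$ in~\eqref{eq:upper}, we see that no mass accumulates on the planes $x_3=0$ and $x_3=1$. Finally,~\eqref{eq:tilt} allows us to replace $N$ by $V$ in $F$.
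\end{proof}

\subsection{Second variation along contact fields}

A smooth function $h$ determines the contact vector field
\[
Y_h=\xi_1E_1+\xi_2E_2+hE_3,\qquad\xi=\tfrac12(E_2h,-E_1h),
\]
whose flow $\Phi_t$ preserves the horizontal distribution. For $g\in G$ we have $g^*\omega=\pm\omega$, and the pull-back of $Y_h$ by $g$ is the field associated with $h^g=\pm h\circ g$, with the same sign. In particular, $Y_h$ is invariant by a half-turn $r$ when $h\circ r=-h$.

Viewing $h$ as a function of $(\lambda,v)$ on $\Qq$, define
\begin{multline}\label{eq:q}
q(h)=\int_\R\int_0^1\Big(\frac{\lambda(1-\lambda)}2h_{\lambda\lambda}^2-h_\lambda^2\Big)\frac{d\lambda\,dv}{\Lambda^3}\\
+\frac12\int_\R\Big(e^{-2v}h_v(0,v)^2+e^{2v}h_v(1,v)^2\Big)\frac{dv}\Lambda.
\end{multline}

\begin{theorem}\label{thm:second}
Suppose that $h$ is smooth, $T^k$-invariant, and zero for large $\rho$. Let $u_\tau$ be the normal component of $Y_h$ on the rescaled tower $S_\tau$. Then, with $Q$ computed in the rescaled metric on the quotient by $T^k$,
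\[
\lim_{\tau\to\infty}\epsilon\,Q(u_\tau)=\sum_{g\in G/\langle T^k\rangle}q(h^g).
\]
\end{theorem}

\begin{proof}
In the frame $(E_1,E_2,E_3)$ the differential of $\Phi_t$ is block triangular, with a $2\times2$ horizontal block $M$, an off-diagonal column $b$ and a last diagonal entry $m$. In the orthonormal frame $(E_1,E_2,\epsilon E_3)$ it is
\[
\begin{pmatrix}M&\epsilon b\\0&m\end{pmatrix}.
\]
The factor by which $\Phi_t$ multiplies $\mu_\epsilon$ is the norm of the cofactor matrix applied to $N$. This is a smooth function of $(t,\epsilon,x,N)$, including at $\epsilon=0$, and it equals $1$ for large $\rho$.

Apply Proposition~\ref{prop:limit} on each piece to the second derivative of this factor in $t$. Since $S_\tau$ is minimal, we find that $\epsilon Q(u_\tau)$ converges to the second derivative at $t=0$ of the $\mu_0$-area of $\bigcup_g\Phi_t(g\Qq)$, taken over one period and in a large cylinder. That derivative is computed in Appendix~\ref{sec:proof}, and it equals $\sum_gq(h^g)$.
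\end{proof}

\subsection{Helical deformations}

The functions $2x_2$ and $-2x_1$ generate the horizontal translations $K_1$ and $K_2$. So a function
\begin{equation}\label{eq:h}
h=x_1g_1(x_3)+x_2g_2(x_3)
\end{equation}
displaces the axis horizontally by an amount depending on the height.

\begin{proposition}\label{prop:unstable}
Let $\Gamma$ be $\Greg$, or $\Gamma_p$ with $p\geq3$ odd. For all sufficiently large $\tau$, the form $Q$ of $S_\tau$ takes a negative value on the odd part of $H^1_\Gamma$.
\end{proposition}

\begin{proof}
Let $h$ be as in~\eqref{eq:h}, with $g_1,g_2$ smooth and periodic. Then $h\circ\iota=-h$, so the normal component of $Y_h$ is odd. Moreover, $Y_h$ is $r_1^m$-invariant if $g_1$ is odd and $g_2$ is even about $m$, and it is $r_2^m$-invariant if $g_1$ is even and $g_2$ is odd about $m$.

We first check that $h$ may be cut off. Let $h_R=\chi(\rho/R)h$, where $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and let $R\geq1$. Along a ruling, $\rho\leq\Lambda$ and the horizontal speed is $\Lambda$. Hence $\partial_\lambda h_R=O(\Lambda)$ and
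\[
\partial_\lambda^2h_R=O(\Lambda)+O(\Lambda^2/R)\,\mathbf{1}_{\{R\leq\rho\leq2R\}}.
\]
Where $\rho\leq2R$ we have $\min(\lambda,1-\lambda)=O(R/\Lambda)$. So the inner integral in~\eqref{eq:q} is $O(\Lambda^2)$, uniformly in $R$. The bracket in the last integral of~\eqref{eq:q} is uniformly bounded. As $\Lambda^{-1}$ is integrable, dominated convergence gives $q(h_R)\to q(h)$, and the same holds for each $h^g$. By Theorem~\ref{thm:second}, it is enough to find $g_1,g_2$ with the symmetries of $\Gamma$ such that $\sum_gq(h^g)<0$.

Set
\[
I_0=\int_\R\Lambda^{-3}\,dv,\qquad I_1=\int_\R e^{\pm2v}\Lambda^{-3}\,dv=\frac12\int_\R\Lambda^{-1}\,dv.
\]
Then
\begin{equation}\label{eq:ratio}
\frac{I_1}{I_0}=\frac{\int_\R\operatorname{sech}^{1/2}}{\int_\R\operatorname{sech}^{3/2}}\leq\frac{\int_\R\sqrt2\,e^{-|v|/2}\,dv}{\int_\R\operatorname{sech}^2}=2\sqrt2.
\end{equation}
On $\Qq$ we have $h=e^vP_1(\lambda)+e^{-v}P_2(\lambda)$, with $P_1=(1-\lambda)g_1$ and $P_2=\lambda g_2$. Therefore
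\[
q(h)=I_1\big(b(P_1,P_1)+b(P_2,P_2)+g_1(0)^2+g_2(1)^2\big)+2I_0\,b(P_1,P_2),
\]
where
\[
b(P,\tilde P)=\int_0^1\Big(\frac{\lambda(1-\lambda)}2P''\tilde P''-P'\tilde P'\Big)d\lambda.
\]
This expression is continuous for the $H^2$ norm of $g_1,g_2$. Mollifying with an even kernel preserves the symmetries, so we may use functions of class $C^{1,1}$.

Let $(c_j)_{j\in\Z}$ be a periodic sequence. For $0\leq z\leq1$ define
\[
g_i(j\pm z)=c_j-\tfrac12(c_j-c_{j\pm2})z^2,
\]
where $j$ is even if $i=1$ and odd if $i=2$. These functions are $C^{1,1}$. On $[0,1]$ they have the form $g_1=A-D\lambda^2$ and $g_2=B-D'(1-\lambda)^2$. With
\[
e_1=1-\lambda,\qquad e_2=\lambda,\qquad m_1=\lambda^2(1-\lambda),\qquad m_2=\lambda(1-\lambda)^2,
\]
we have $P_1=Ae_1-Dm_1$ and $P_2=Be_2-D'm_2$. Direct integration gives, for $i,k\in\{1,2\}$,
\[
b(e_i,e_i)=-1,\quad b(e_1,e_2)=1,\quad b(e_i,m_k)=0,\quad b(m_i,m_i)=\tfrac1{10},\quad b(m_1,m_2)=-\tfrac1{10}.
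\]
Hence $q(h)=\frac1{10}I_1(D^2+D'^2)+2I_0(AB-\frac1{10}DD')$.

The two pieces between the heights $j$ and $j+1$ are exchanged by $\iota$ and contribute equally. Pull one of them back to $\Qq$, by $T^{j/2}$ if $j$ is even and by $r_1^{(j+1)/2}$ if $j$ is odd. Its contribution is
\[
q_j=\tfrac1{10}I_1\big(D_j^2+D_j'^2\big)+2(-1)^jI_0\big(c_jc_{j+1}-\tfrac1{10}D_jD_j'\big),
\]
where $D_j=\frac12(c_j-c_{j+2})$ and $D_j'=\frac12(c_{j+1}-c_{j-1})$.

Now take $c_j=\sigma_j\gamma_j$. Here $(\sigma_0,\sigma_1,\sigma_2,\sigma_3)=(1,-1,-1,1)$, extended with period $4$, and
\[
\gamma_j=1\quad\text{if }\Gamma=\Greg,\qquad\gamma_j=\sin(\pi j/p)\quad\text{if }\Gamma=\Gamma_p.
\]
We have $\sigma_{j+2}=-\sigma_j$, so that $\sigma_{m-i}=(-1)^i\sigma_{m+i}$. The constant sequence is even about $0$ and $1$, and $\sin(\pi j/p)$ is odd about $0$ and $p$. It follows that $g_1,g_2$ have the required symmetries in both cases.

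In both cases $\gamma_{j-1}+\gamma_{j+1}=2\kappa\gamma_j$, with $\kappa=1$ or $\kappa=\cos(\pi/p)$ respectively, so $0<\kappa\leq1$. Thus $D_j=\sigma_j\kappa\gamma_{j+1}$ and $D_j'=\sigma_{j+1}\kappa\gamma_j$. Also $\sigma_j\sigma_{j+1}=-(-1)^j$, and $\sum\gamma_j\gamma_{j+1}=\kappa\sum\gamma_j^2$ over one period. Summing over one period, we obtain
\[
\sum_jq_j=\kappa\Big(\frac\kappa5I_1-2I_0+\frac{\kappa^2}5I_0\Big)\sum_j\gamma_j^2\leq\frac\kappa5\,(I_1-9I_0)\sum_j\gamma_j^2,
\]
which is negative by~\eqref{eq:ratio}.
\end{proof}

\section{Saddle towers of positive genus}\label{sec:towers}

We return to the original coordinates. One remark on periods will be used repeatedly. Let $M$ be a tower whose quotient by some vertical translation has genus $g$. Suppose that the $d$-th part of this translation also preserves $M$, with a quotient of genus $g'$. It acts on the compactified quotient with order $d$, fixing the four ends and acting freely elsewhere. The Riemann--Hurwitz formula gives
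\begin{equation}\label{eq:rh}
2g-2=d(2g'-2)+4(d-1),\qquad\text{hence}\qquad d\leq g+1.
\end{equation}
In particular $S_\tau$ has period $2$ and genus zero.

\subsection{Genus one}

Cut $S_\tau$ along the regular lines. We get two surfaces,
\[
W=\bigcup_{g\in\Gamma_1}g\Delta_\tau\qquad\text{and}\qquad r_2^0W.
\]
Each is a ramp winding around the axis, and each is invariant by the screw motion $\iota T$, which acts freely. The quotient $W/\iota T$ consists of two pieces glued along their singular rays. For large $R$, its part $W_R$ in $\{\rho\leq R\}$ is a compact annulus. Each of its two boundary curves is made of a segment of a regular line and an arc of $\{\rho=R\}$, and generates the fundamental group of $\R^3/\iota T$.

\begin{theorem}\label{thm:genusone}
For all sufficiently large $\tau$, the space $\Nil_3(\tau)$ contains a tower of genus one and period $4$. Equivalently, $\Nil_3$ contains a tower of genus one and period $P$ for every sufficiently large $P$.
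\end{theorem}

\begin{proof}
Take $\tau$ so large that Proposition~\ref{prop:unstable} holds for $\Greg$. Functions in $H^1_{\Greg}$ vanish on the regular lines and are invariant by $\iota T$. So there is a nonnegative function $u$, compactly supported in the interior of $W/\iota T$, with $Q(u)<0$. Let $R$ be so large that its support lies in the interior of $W_R$.

The tower $S_\tau$ separates $\R^3$ into two components, which are exchanged by the half-turns and preserved by $\iota T$. Let $\Omega$ be one of them, and set
\[
U_R=\big(\overline\Omega\cap\{\rho\leq R\}\big)/\iota T.
\]
Vertical round cylinders are mean-convex, so (MY) applies in $U_R$. It gives an embedded least area annulus $A_R$ with the same boundary as $W_R$. Pushing $W_R$ into $\Omega$ by means of $u$ decreases its area, so $A_R\neq W_R$. A minimal annulus in $\partial U_R$ with this boundary would have to be $W_R$. Hence the interior of $A_R$ lies in the interior of $U_R$, and it is stable.

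Let $\tilde A_R\subset\overline\Omega$ be the lift of $A_R$ to $\R^3$, and let $M_R$ be the part of $\tilde A_R\cup r_2^0\tilde A_R$ in $\{\rho<R\}$. The half-turn about any regular line exchanges $\tilde A_R$ and $r_2^0\tilde A_R$, and their interiors lie on opposite sides of $S_\tau$. So $M_R$ is a smooth embedded $\Greg$-invariant minimal surface. Its quotient by $T^2$ is glued from two annuli in the same way as that of $S_\tau\cap\{\rho<R\}$, so it has genus one. By Lemma~\ref{lem:piece},
\[
\Area(M_R/T^2)=4\Area(A_R)\leq4\Area(W_R)\leq16R+O(1/R).
\]
By Lemma~\ref{lem:compact}, along a sequence $R\to\infty$ the surfaces $M_R$ converge smoothly to a $\Greg$-invariant tower $M$, and $M/T^2$ has genus at most one.

We claim that $M$ meets $S_\tau$ only along the regular lines. Near any other common point, $M_R$ is a single sheet lying on one side of $S_\tau$, and so $M$ lies on one side of $S_\tau$ there. The maximum principle and unique continuation would give $M=S_\tau$. But then $W/\iota T$ would be a smooth limit of stable surfaces, contrary to $Q(u)<0$.

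The screw motion $\iota T$ preserves the orientation of $\R^3$ and each side of $M$. It therefore induces an orientation-preserving involution of the compactification of $M/T^2$. This involution has no fixed point, since it acts freely on $\R^3/T^2$ and exchanges opposite ends. The sphere has no such involution, so $M/T^2$ has genus exactly one.

By~\eqref{eq:rh}, the period of $M$ is $4$ or $2$. If it were $2$, then $M$ would be invariant by $r_1^0=T^{-1}r_1^1$. Its ends, being graphs, would contain the far part of the singular line $L_1^0$, which contradicts the claim. So $M$ has period $4$ and genus one.
\end{proof}

\subsection{Higher genus}

\begin{theorem}\label{thm:highgenus}
For every odd prime $p$ there are $\tau_p>0$ and an analytic arc of pairs $(\tau(t),M_t)$, $0\leq t<1$, starting at $(\tau_p,S_{\tau_p})$, such that for $t>0$ the surface $M_t$ is a tower in $\Nil_3(\tau(t))$ of genus $p-1$ or $2p-1$.
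\end{theorem}

\begin{proof}
We work in $H^4_{\Gamma_p}$, on the quotient by $T^{2p}$, and we first consider $\tau=0$. The Gauss map of $S_0/T$ is a conformal diffeomorphism onto the sphere minus four points of the equator. By (MR), every bounded Jacobi field on $S_0/T^{2p}$ is a linear function of $N$. If it decays at all four ends, it is a multiple of $N_3$. But $N_3$ is invariant by the half-turns, so it does not belong to $H^4_{\Gamma_p}$. Hence $S_0$ is $\Gamma_p$-nondegenerate.

Each component of $\{N_3\neq0\}$ in $S_0$ is $\iota$-invariant and is mapped by $N$ onto an open hemisphere. On it, $Q(u)$ becomes $\int(|\nabla u|^2-2u^2)$ on the hemisphere. An odd function has mean zero there, and the first nonzero Neumann eigenvalue of the hemisphere is $2$. So the Morse index of $S_0$ on the odd part is zero.

The family $S_\tau$ is analytic and $S_0$ is nondegenerate. By the analytic Fredholm theorem, the values of $\tau$ where $S_\tau$ is $\Gamma_p$-degenerate form a discrete set. By Proposition~\ref{prop:unstable}, the index on the odd part is positive for large $\tau$. So it changes across some degenerate value $\tau_p>0$.

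If the index on the even part also changes across $\tau_p$, we apply (B) to the restriction of $\mathcal{A}$ to even functions, whose critical points are critical for $\mathcal{A}$. Otherwise the total index changes, and we apply (B) to $\mathcal{A}$ itself. In both cases, $\Gamma_p$-invariant towers $M\neq S_\tau$ in $\Nil_3(\tau)$ accumulate at $(\tau_p,S_{\tau_p})$. After Lyapunov--Schmidt reduction they form a semianalytic set, and the curve selection lemma provides an analytic arc of them.

It remains to find the period of such a tower $M$ close to $S_{\tau_p}$. The quotient $M/T^{2p}$ has genus $2p-1$. By~\eqref{eq:rh}, the period of $M$ is $4p/d$ with $d\leq2p$, which leaves finitely many values. A value occurring arbitrarily close to $S_{\tau_p}$ is the length of a translation preserving $S_{\tau_p}$, and is thus an even integer. So, after shortening the arc, the smallest translation preserving $M$ is $T^e$ with $e\in\{1,2,p,2p\}$.

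Suppose that $e\leq2$. Then $M$ is invariant by $r_2^1=T^{1-p}r_2^p$, hence by $\Gamma_1$. Proposition~\ref{prop:singular} and the uniqueness in the implicit function theorem force $M=S_\tau$, a contradiction. Therefore $e=p$ or $e=2p$. As $M/T^e$ is diffeomorphic to $S_{\tau_p}/T^e$, the genus of $M$ is $e-1$.
\end{proof}

Rescaling each $\Nil_3(\tau(t))$ to $\Nil_3$ gives the statement of the introduction, with $a_p=2\tau_p$.

\appendix

\section{Computation for Theorem~\ref{thm:second}}\label{sec:proof}

We first compute the second derivative of the $\mu_0$-area $\mathsf{A}(t)$ of $\Phi_t(\Qq)$, in a cylinder containing the support of $h$. In this appendix $x$ stands for $(x_1,x_2)$, $J$ is the rotation by $\pi/2$, and $a\times b=a_1b_2-a_2b_1$. All forms are restricted to $\Qq$, which is oriented by $dv\wedge d\lambda$.

The rulings have horizontal direction
\[
Z=(-e^v,e^{-v})/\Lambda=(\cos\theta,\sin\theta),\qquad d\theta=2\Lambda^{-2}\,dv.
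\]
Since $e^v=x_1/(1-x_3)$ and $e^{-v}=x_2/x_3$, the field $Z$ is smooth on all of $\Qq$, including its boundary and vertices. Set $\beta=Z\cdot dx$ and $\eta=JZ\cdot dx$. The forms $\omega$, $\eta$ and $d\theta$ vanish on the rulings, so the wedge product of any two of them is zero. Hence
\[
d\beta=0,\qquad d\eta=-d\theta\wedge\beta,\qquad d\omega=-2\beta\wedge\eta,\qquad d\mu_0=\omega\wedge\beta.
\]
Also, $\omega$ vanishes along $\partial\Qq$.

Let $\omega_t=\Phi_t^*\omega$ and $x_t=x\circ\Phi_t$. The images of the rulings are horizontal curves. Denote their unit direction by $Z_t$ and its angle by $\theta_t$. Then $\mathsf{A}(t)=\int\omega_t\wedge(Z_t\cdot dx_t)$. Replacing $Z_t$ by $Z$ multiplies the integrand by $\cos(\theta_t-\theta)$. With dots denoting derivatives at $t=0$, and $\dot h=Y_hh$, $\dot\xi=Y_h\xi$, we get
\begin{equation}\label{eq:a2}
\mathsf{A}''(0)=\int_\Qq\dot\theta^2\,\omega\wedge\beta+\int_\Qq\Big(\ddot\omega\wedge\beta+2\dot\omega\wedge(Z\cdot d\xi)+\omega\wedge(Z\cdot d\dot\xi)\Big),
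\end{equation}
where, by Cartan's formula,
\[
\dot\omega=dh-2\,\xi\times dx,\qquad\ddot\omega=d\dot h-2\,\dot\xi\times dx-2\,\xi\times d\xi.
\]

Write $\xi=\sigma Z+wJZ$. Then
\begin{gather*}
\dot\omega=dh-2\sigma\eta+2w\beta,\qquad Z\cdot d\xi=d\sigma-w\,d\theta,\\
\xi\times d\xi=\sigma\,dw-w\,d\sigma+(\sigma^2+w^2)\,d\theta.
\end{gather*}
The form $\dot\omega$ is a multiple of $\omega$. So $\dot\omega\wedge d\theta=0$, and $\dot\omega$ vanishes on the rulings and along $\partial\Qq$. Evaluating it on the rulings gives
\[
w=-\frac{h_\lambda}{2\Lambda},\qquad\dot\theta=\frac{w_\lambda}\Lambda=-\frac{h_{\lambda\lambda}}{2\Lambda^2}.
\]

In the second integral of~\eqref{eq:a2}, the terms containing $\dot h$ and $\dot\xi$ add up to
\[
d\dot h\wedge\beta-2(Z\cdot\dot\xi)\,\eta\wedge\beta+\omega\wedge d(Z\cdot\dot\xi)=d\big(\dot h\,\beta-(Z\cdot\dot\xi)\,\omega\big).
\]
The remaining terms are
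\begin{multline*}
-2\big(\sigma\,dw-w\,d\sigma+(\sigma^2+w^2)\,d\theta\big)\wedge\beta+2(dh-2\sigma\eta+2w\beta)\wedge d\sigma\\
=-2w^2\,d\theta\wedge\beta+d\big(2h\,d\sigma+2\sigma(\sigma\eta-w\beta)\big).
\end{multline*}
Along $\partial\Qq$ we have $2(\sigma\eta-w\beta)=dh$, so the last bracket equals $d(2h\sigma)-\sigma\,dh$ there. Stokes' theorem now gives
\begin{equation}\label{eq:a2final}
\mathsf{A}''(0)=\int_\R\int_0^1\Big(\frac{\lambda(1-\lambda)}2h_{\lambda\lambda}^2-h_\lambda^2\Big)\frac{d\lambda\,dv}{\Lambda^3}+\int_{\partial\Qq}\big(\dot h\,\beta-\sigma\,dh\big).
\end{equation}

We sum~\eqref{eq:a2final} over the functions $h^g$, $g\in G/\langle T^k\rangle$. Fix one of the four rays, let $r$ be the half-turn about it, and pair $g$ with $gr$. On this ray, passing from $g$ to $gr$ changes the signs of $h$, of $\dot h$ and of the component $\xi_\perp$ of $\xi$ perpendicular to the ray. It preserves the parallel component $\xi_\parallel$. Since $\sigma=Z_\parallel\xi_\parallel+Z_\perp\xi_\perp$, all boundary terms cancel in pairs except $-Z_\perp\xi_\perp\,dh$.

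On the regular rays $Z_\perp=0$. The singular ray $R_1^0$ is traversed with $x_1=e^v$ increasing, and on it $Z_\perp=e^{-v}/\Lambda$ and $\xi_\perp=-\frac12e^{-v}h_v$. The singular ray $R_2^1$ is traversed with $x_2=e^{-v}$ increasing, and on it $Z_\perp=-e^v/\Lambda$ and $\xi_\perp=-\frac12e^vh_v$. These two rays contribute
\[
\frac12\int_\R e^{-2v}h_v(0,v)^2\,\frac{dv}\Lambda\qquad\text{and}\qquad\frac12\int_\R e^{2v}h_v(1,v)^2\,\frac{dv}\Lambda
\]
respectively. The total is therefore $\sum_gq(h^g)$, which completes the proof of Theorem~\ref{thm:second}.

\end{document}
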